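\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lines on cubic threefolds over $\F_9$]{Lines on Smooth Cubic Threefolds over the Field with Nine Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

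\begin{document}

\begin{abstract}
Debarre, Laface and Roulleau proved that a smooth cubic threefold over $\F_q$ contains an $\F_q$-line when $q\ge 11$. They found examples without one for $q\le 5$, and left the cases $q=7,8,9$ open. We settle the case $q=9$: every smooth cubic threefold over $\F_9$ contains an $\F_9$-line. A counterexample would have an abelian subvariety of small degree in its intermediate Jacobian, and we use such a subvariety to find a line in the tangent cone of the theta divisor. The cases $q=7,8$ remain open.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field, a cubic hypersurface of dimension at least two contains a line. Over a finite field $\F_q$, one can ask whether some line is defined over $\F_q$. For cubic surfaces this often fails, as Frobenius may permute the 27 lines without a fixed point. In higher dimensions the lines move in a family, and the question becomes one about rational points on the variety that parameterizes them.

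\subsection{Cubic threefolds}
The lines on a smooth cubic threefold $X\subseteq\bbP^4$ form a smooth surface $F$ of general type, the \textit{Fano surface} of $X$. Debarre, Laface and Roulleau studied its zeta function, building on a relation of Galkin and Shinder \cite{GS}, and obtained the following.

\begin{theorem}\cite{DLR}\label{thm_DLR}
If $q\ge 11$, every smooth cubic threefold over $\F_q$ contains an $\F_q$-line. If $q\in\{2,3,4,5\}$, there is a smooth cubic threefold over $\F_q$ with no $\F_q$-line.
\end{theorem}

They left open the three fields $\F_7$, $\F_8$ and $\F_9$. We answer the question for the largest of them.

\begin{theorem}\label{thm_main}
Every smooth cubic threefold over $\F_9$ contains a line defined over $\F_9$.
\end{theorem}

Together with Theorem \ref{thm_DLR}, this lowers the general bound and completes the picture in characteristic three.

\begin{corollary}
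Every smooth cubic threefold over $\F_q$ contains an $\F_q$-line if $q\ge 9$. In characteristic three, a smooth cubic threefold over $\F_q$ with no $\F_q$-line exists if and only if $q=3$.
\end{corollary}

\subsection{Strategy of the proof}
The number of points of $F$ is determined by the isogeny class of its Albanese variety $A$, the intermediate Jacobian of $X$. For $q=9$, the Weil bounds give only $\#F(\F_9)\ge -5$. Moreover, there are abelian fivefolds over $\F_9$ for which the counting formula returns exactly $0$. One is the product of three elliptic curves of trace $6$ and two of trace $-5$. So the theorem needs more than the constraints on Frobenius eigenvalues of abelian varieties.

The additional input comes from pairs of lines. The theta divisor $\Theta\subseteq A$ is the image of the difference map $F\times F\to A$. This map contracts the diagonal, and its derivative in the normal directions identifies the projective tangent cone of $\Theta$ at the origin with $X$. This lets us pass from abelian subvarieties of $A$ to lines on $X$. Define the \textit{degree} of an abelian subvariety $S\subseteq A$ of dimension $g$ by $\chi(S)=(\Theta^g\cdot S)/g!$.

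\begin{proposition}[cf. Propositions \ref{prop_two} and \ref{prop_three}]\label{prop_intro_geom}
Let $X$ be a smooth cubic threefold over a finite field $k$ of odd characteristic. Then $X$ contains a $k$-line if $A$ contains, over $k$, either
\begin{itemize}
\item a nonzero proper abelian subvariety of degree at most $2$, or
\item a geometrically simple abelian surface of degree at most $3$.
\end{itemize}
\end{proposition}

Suppose now that $X$ is defined over $\F_9$ and has no $\F_9$-line. An integrality argument shows that $3$ is an eigenvalue of Frobenius on $A$. Thus $A$ has a supersingular part $S$ on which Frobenius is multiplication by $3$. We bound its degree by the following statement, in which $h_B$ is the real Weil polynomial of $B$.

\begin{proposition}[cf. Proposition \ref{prop_glue}]\label{prop_intro_glue}
Let $A$ be a principally polarized abelian variety over $\F_q$, with $q$ a square. Let $S\subseteq A$ be an abelian subvariety on which Frobenius is multiplication by $\sqrt q$, and let $B$ be its complement. Then $\chi(S)^2$ divides $h_B(2\sqrt q)$.
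\end{proposition}

This gives $\chi(S)\le 2$ outside four isogeny classes. Three of these are handled with binary Hermitian forms. In the fourth, $A$ contains a geometrically simple surface of degree at most $3$.

\subsection{Relations to other work}
\subsubsection*{Curves with many points}
The idea of excluding an isogeny class by bounding the intersection of complementary subvarieties is due to Serre \cite{Serre}, who applied it to Jacobians. Howe and Lauter \cite{HL03,HL12} developed it further. In particular, when $B$ is ordinary and $h_B(2\sqrt q)$ is squarefree, they showed that the polarization splits. The part of Proposition \ref{prop_intro_glue} away from the characteristic is their argument. We need the $p$-part as well, because $B$ is not ordinary in several of our cases. The description of polarizations by Hermitian forms is taken from Serre's appendix to \cite{Lauter} and from Ibukiyama, Katsura and Oort \cite{IKO}.

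\subsubsection*{The theta divisor}
The difference map and the tangent bundle theorem go back to Clemens and Griffiths \cite{CG}. We use the algebraic versions of Altman and Kleiman \cite{AK} and Beauville \cite{Bea}.

\subsubsection*{The remaining fields}
Our integrality argument uses that $2\sqrt q$ is an integer, and we do not settle the other two cases left open in \cite{DLR}.

\begin{question}
Does every smooth cubic threefold over $\F_7$, or over $\F_8$, contain a line defined over the ground field?
\end{question}

\noindent\textbf{Structure of the Paper}. Section \ref{sec_theta} recalls the counting formula and identifies the tangent cone of $\Theta$ over the ground field. Section \ref{sec_sub} constructs lines from abelian subvarieties. Section \ref{sec_ss} bounds the degree of the supersingular part and studies polarizations on squares of elliptic curves. Section \ref{sec_weil} restricts the Weil polynomial of a threefold over $\F_9$ without lines. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}.\\

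\noindent\textbf{Notations}. Subvarieties and morphisms are defined over the ground field $k=\F_q$, of characteristic $p$, unless we say otherwise.
\begin{itemize}
\item $X\subseteq\bbP(V)$, a smooth cubic threefold, where $V=k^5$
\item $F$, its Fano surface, and $A$, the Albanese variety of $F$
\item $\pi$, the Frobenius endomorphism of an abelian variety over $k$, and $\bar\pi=q/\pi$
\item $h_B$, the real Weil polynomial of an abelian variety $B$
\item $\lambda_S$ and $\chi(S)$, the induced polarization and the degree of an abelian subvariety $S$
\end{itemize}

\section{The Fano Surface and the Theta Divisor}\label{sec_theta}
This section collects the facts about cubic threefolds that we need. We assume that $p$ is odd.

\subsection{Counting lines}
Let $B$ be an abelian variety of dimension $g$ over $k$. The characteristic polynomial of $\pi$ on $B$ has the form $T^gh_B(T+q/T)$. Here $h_B\in\Z[x]$ is monic of degree $g$, and all its roots lie in $[-2\sqrt q,2\sqrt q]$. It is called the \textit{real Weil polynomial} of $B$. The endomorphism $\pi$ is semisimple, and $h_B$ determines $B$ up to isogeny \cite{WM}. The $p$-rank of $B$ is the number of nonzero roots of $h_B$ modulo $p$, counted with multiplicity.

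The surface $F$ is smooth and geometrically connected, and $A$ has dimension $5$. By \cite[Sec.~4]{DLR}, if $\omega_1,\dots,\omega_{10}$ are the eigenvalues of $\pi$ on $A$, then
$$\#F(k)=1+q^2-(1+q)\sum_i\omega_i+\sum_{i<j}\omega_i\omega_j.$$
Let $a_1,\dots,a_5$ be the roots of $h_A$, and put $t=\sum a_j$. Then
$$\sum_{i<j}\omega_i\omega_j=5q+\frac12\Big(t^2-\sum_j a_j^2\Big).$$
For $q=9$ the formula therefore reads
\begin{equation}\label{eqn_count}
2\,\#F(\F_9)=(t-10)^2+\sum_{j=1}^5(36-a_j^2)-26.
\end{equation}

\subsection{Pairs of lines near the diagonal}
The difference map
$$\delta:F\times F\to A,\qquad (L,L')\mapsto [L-L']$$
needs no base point, so it is defined over $k$. Let $\Theta$ be its image. We use two known results.

\begin{theorem}\cite{AK}\label{thm_AK}
The tangent bundle of $F$ is isomorphic to the tautological rank two subbundle of $V\otimes\cO_F$. The induced map $V^*\to H^0(F,\Omega^1_F)$ is an isomorphism.
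\end{theorem}

\begin{theorem}\cite{Bea}\label{thm_Bea}
The subvariety $\Theta$ is a divisor, and it defines a principal polarization of $A$. Its only singular point over $\bar k$ is the origin, where it has multiplicity $3$.
\end{theorem}

Beauville also proves that the tangent cone at the origin recovers $X$ over $\bar k$. We need $X$ itself rather than a twisted form, so we recall the argument.

\begin{proposition}\label{prop_cone}
There is a $k$-linear isomorphism $\Lie A\cong V$ which identifies the projective tangent cone of $\Theta$ at the origin with $X$.
\end{proposition}
\begin{proof}
The pullback $H^0(A,\Omega^1_A)\to H^0(F,\Omega^1_F)$ is injective \cite{Igusa}. Both spaces have dimension $5$, so Theorem \ref{thm_AK} gives an isomorphism $\Lie A\cong V$ over $k$. For $L\in F(\bar k)$, the differential of $\delta(\,\cdot\,,L)$ at $L$ then maps $T_LF$ onto the two-dimensional subspace of $V_{\bar k}$ underlying $L$.

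Let $f$ be the cubic leading term of a local equation of $\Theta$ at the origin. Since $\delta(\,\cdot\,,L)$ maps $F$ into $\Theta$ and sends $L$ to the origin, $f$ vanishes on the image of this differential. Thus $f$ vanishes on every line of $X_{\bar k}$. These lines cover $X_{\bar k}$, so $f$ is an equation of $X$.
\end{proof}

\section{Lines from Abelian Subvarieties}\label{sec_sub}
Here we prove Proposition \ref{prop_intro_geom}.

\subsection{Complementary subvarieties}
For this subsection, let $(A,\lambda)$ be any principally polarized abelian variety over a finite field, and let $S\subseteq A$ be an abelian subvariety. By Riemann--Roch, the induced polarization $\lambda_S:S\to S^\vee$ has degree $\chi(S)^2$.

\begin{definition}
The \textit{complement} of $S$ is the kernel $B$ of the composition $A\xrightarrow{\lambda}A^\vee\to S^\vee$.
\end{definition}

This kernel is isomorphic to $(A/S)^\vee$, so it is an abelian subvariety. Its own complement is $S$. From the definition we get equalities of finite group schemes
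\begin{equation}\label{eqn_intersection}
\ker\lambda_S=S\cap B=\ker\lambda_B.
\end{equation}
In particular, $\chi(S)=\chi(B)$, and $S\cap B$ has order $\chi(S)^2$. The addition map $S\times B\to A$ is an isogeny. Its kernel is the antidiagonal copy of $S\cap B$, and it pulls $\lambda$ back to $\lambda_S\times\lambda_B$.

\subsection{Subvarieties of degree at most two}
We return to the cubic threefold $X$, with $p$ odd.

\begin{lemma}\label{lemma_involution}
If $X$ is preserved by a $k$-linear involution $\iota\neq\pm1$ of $V$, then $X$ contains a $k$-line.
\end{lemma}
\begin{proof}
Let $f$ be an equation of $X$. We have $f\circ\iota=\pm f$. After replacing $\iota$ by $-\iota$ if necessary, we may assume that $f\circ\iota=f$. As $f$ has odd degree, it vanishes on the $(-1)$-eigenspace of $\iota$. If that space has dimension at least two, we are done.

Otherwise it has dimension one, and in suitable coordinates over $k$ we have
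$$f=x_0^2\,\ell(x_1,\dots,x_4)+c(x_1,\dots,x_4).$$
The linear form $\ell$ is nonzero, because $X$ is not a cone. Consider the plane cubic $C=\{x_0=\ell=c=0\}$. At a singular point $y$ of $C$ we would have $dc(y)=-\mu^2\,d\ell$ for some $\mu\in\bar k$, and then $(\mu,y)$ would be a singular point of $X$. So $C$ is smooth, and it has a $k$-point by the Hasse--Weil bound. The line joining this point to $[1:0:0:0:0]$ lies in $X$.
\end{proof}

\begin{proposition}\label{prop_two}
If $A$ contains a nonzero proper abelian subvariety $S$ with $\chi(S)\le2$, then $X$ contains a $k$-line.
\end{proposition}
\begin{proof}
Let $B$ be the complement of $S$. The group scheme $S\cap B=\ker\lambda_S$ is \'etale of order $1$ or $4$. It carries a nondegenerate alternating pairing, so it is killed by $2$. Hence the automorphism $(1,-1)$ of $S\times B$ descends to an involution $\iota$ of $A$, and $\iota$ preserves the polarization.

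It follows that $\iota(\Theta)$ is a translate of $\Theta$. It is singular at the origin, so $\iota(\Theta)=\Theta$ by Theorem \ref{thm_Bea}. By Proposition \ref{prop_cone}, the differential of $\iota$ is an involution of $V$ which preserves $X$. It acts by $1$ on $\Lie S$ and by $-1$ on $\Lie B$, so Lemma \ref{lemma_involution} applies.
\end{proof}

\subsection{Simple surfaces}
For a surface of degree $3$ the involution is no longer available. We use the triple point of $\Theta$ instead.

\begin{proposition}\label{prop_three}
Let $B\subseteq A$ be a geometrically simple abelian surface with $\chi(B)\le3$. Then $B\subseteq\Theta$, and $\bbP(\Lie B)$ is a $k$-line on $X$.
\end{proposition}
\begin{proof}
Suppose that $B\not\subseteq\Theta$, and work over $\bar k$. The restriction $D=\Theta|_B$ is an effective divisor with $D^2=2\chi(B)\le6$. It has multiplicity at least $3$ at the origin.

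Since $B$ is simple, every integral curve $C\subseteq B$ has geometric genus at least $2$. So $C^2\ge2$ by adjunction. By the Hodge index theorem, $C\cdot C'\ge2$ for any two integral curves. If $D$ were reducible or nonreduced, this would give $D^2\ge8$. Hence $D$ is integral, of arithmetic genus at most $4$. A point of multiplicity at least $3$ lowers the genus by at least $3$, so $D$ has geometric genus at most $1$. This is a contradiction.

Therefore $B\subseteq\Theta$, and $\Lie B$ lies in the tangent cone of $\Theta$ at the origin. We conclude by Proposition \ref{prop_cone}.
\end{proof}

\section{The Supersingular Part}\label{sec_ss}
The results of this section concern abelian varieties only.

\subsection{A bound on the degree}

\begin{proposition}\label{prop_glue}
Let $q=r^2$ with $r=p^m$, and let $A$ be a principally polarized abelian variety over $\F_q$. Let $S\subseteq A$ be an abelian subvariety on which $\pi=r$, and let $B$ be its complement. Then $\chi(S)^2$ divides $h_B(2r)$.
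\end{proposition}
\begin{proof}
We may assume that $h_B(2r)\ne0$. By \eqref{eqn_intersection}, we must show that the order of $\Delta=S\cap B$ divides $h_B(2r)$.

The endomorphism $\pi-r$ of $B$ kills $\Delta$, and its degree is $r^{\dim B}h_B(2r)$. This proves the divisibility at all primes other than $p$.

At $p$ we use contravariant Dieudonn\'e modules over $W=W(\F_q)$; see \cite{WM}. Let $\sigma$ be the Frobenius automorphism of $W$. The operators $\sF$ and $\sV$ satisfy
$$\sF\sV=\sV\sF=p,\qquad \sF^{2m}=\pi,\qquad \sV^{2m}=\bar\pi.$$
Since $\sigma^{-m}=\sigma^m$, the operator
$$\Phi=\sF^m-\sV^m$$
is $\sigma^m$-semilinear. On the Dieudonn\'e module of $S$ we have $\sF^m\Phi=\pi-r=0$. As $\sF$ is injective there, $\Phi=0$ on this module.

Let $M$ be the Dieudonn\'e module of $B$. The module of the $p$-primary part $\Delta_p$ is a quotient both of $M$ and of the module of $S$. It is therefore a quotient of $M/\Phi M$.

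The module $M$ is free of rank $2\dim B$ over $W$, and $\pi$ acts on it with the same characteristic polynomial as on $B$. So the $W$-linear operator
$$\Phi^2=\pi+\bar\pi-2r$$
has determinant $h_B(2r)^2\neq0$. In particular $\Phi$ is injective, and it induces a semilinear bijection $M/\Phi M\to\Phi M/\Phi^2M$. Hence
$$\operatorname{length}_W(M/\Phi M)=\tfrac12\operatorname{length}_W(M/\Phi^2M)=v_p\big(h_B(2r)\big).$$
The order of $\Delta_p$ is $p$ raised to the length of its Dieudonn\'e module, and the claim follows.
\end{proof}

\subsection{Hermitian matrices}\label{sec_hermitian}
We now work over $\F_9$, and consider two elliptic curves.
\begin{itemize}
\item Let $E$ have trace $6$. It is supersingular, with $\pi=3$, and all its endomorphisms are defined over $\F_9$. They form a maximal order in the quaternion algebra ramified at $3$ and $\infty$. Up to isomorphism there is only one such order, namely
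$$\cO=\Z[\zeta]\oplus\Z[\zeta]i,\qquad \zeta^2+\zeta+1=0,\quad i^2=-1,\quad i\zeta=\bar\zeta i.$$
Its norm is $\Nm(b_1+b_2i)=|b_1|^2+|b_2|^2$.
\item Let $E'$ have trace $-5$. It is ordinary, and its endomorphism ring is $\cO'=\Z[\pi]$, the ring of integers of $\mathbb Q(\sqrt{-11})$.
\end{itemize}

Every complex number is within squared distance $1/3$ of $\Z[\zeta]$. Hence $\cO$ is left and right Euclidean for the norm. The ring $\cO'$ is also Euclidean.

We recall a result of \cite[Thm.~1.1]{JKPRST}. Suppose that an elliptic curve over a finite field is either ordinary with endomorphism ring $\Z[\pi]$, or defined over $\F_{p^2}$ with endomorphism ring of rank $4$. Then taking homomorphisms into the curve is an anti-equivalence from abelian varieties isogenous to its powers to finitely generated torsion-free modules over its endomorphism ring. Such modules over $\cO$ and $\cO'$ are free. So an abelian surface isogenous to $E^2$ or to $E'^2$ is isomorphic to it.

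In either case, a polarization is the product polarization composed with a positive definite Hermitian matrix over the endomorphism ring:
\begin{equation}\label{eqn_matrix}
H=\begin{pmatrix}a&b\\ \bar b&c\end{pmatrix},\qquad a,c\in\Z,\qquad \chi=ac-\Nm(b).
\end{equation}
A nonzero column vector $v$ is a homomorphism from the elliptic curve to the surface, and the pullback of a polarizing line bundle by $v$ has degree $\bar v^THv$; see \cite{IKO} and \cite[Appendix]{Lauter}.

\begin{lemma}\label{lemma_quaternion}
Let $(S,\lambda_S)$ be a polarized abelian surface over $\F_9$ with $h_S=(x-6)^2$ and $\chi(S)\le4$. Then one of the following holds:
\begin{enumerate}
\item $S$ contains an elliptic curve of degree at most $2$, defined over $\F_9$;
\item $\chi(S)=3$, and $\ker\lambda_S$ contains $\alpha_3\times\alpha_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $S$ with $E^2$. Choose a nonzero $v\in\cO^2$ which minimizes $\bar v^THv$. By the Euclidean algorithm, $v$ is a right multiple of a member of a basis. By minimality it is itself a member of a basis. So we may assume in \eqref{eqn_matrix} that $a$ is the minimum of the form.

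Adding a multiple of the first basis vector to the second changes $b$ by an arbitrary element of $a\cO$. We may therefore also assume that $b=b_1+b_2i$ with $|b_1|^2,|b_2|^2\le a^2/3$. Since $c\ge a$, we obtain
$$4\ge\chi(S)=ac-\Nm(b)\ge a^2/3,$$
so $a\le3$. If $a\le2$, the image of $v$ is an elliptic curve as in (1).

Suppose that $a=3$. Then $|b_1|^2,|b_2|^2\in\{0,1,3\}$, so $\Nm(b)\in\{0,1,2,3,4,6\}$. The inequality $3c-\Nm(b)\le4$ forces $c=3$ and $\Nm(b)=6$, and hence $\chi(S)=3$. Every entry of $H$ is now an isogeny of degree divisible by $3$. Such an isogeny is inseparable, because $E$ is supersingular. So $H$ kills the kernel of the relative Frobenius of $E^2$, which is $\alpha_3\times\alpha_3$.
\end{proof}

\begin{lemma}\label{lemma_eleven}
Let $B$ be an abelian surface over $\F_9$ with $h_B=(x+5)^2$. Then no polarization of $B$ has the same kernel as $\pi-\bar\pi$.
\end{lemma}
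\begin{proof}
Identify $B$ with $E'^2$, so that $\pi-\bar\pi=\sqrt{-11}$. This endomorphism of $B$ has degree $121$. A polarization with the same kernel would have $\chi=11$, and all entries of its matrix would be divisible by $\sqrt{-11}$. Thus $a=11a'$, $c=11c'$ and $b=\sqrt{-11}\,b'$, with $a',c'\in\Z$ and $b'\in\cO'$. By \eqref{eqn_matrix},
$$1=11a'c'-\Nm(b').$$
Norms from $\cO'$ are squares modulo $11$, while $-1$ is not. This is a contradiction.
\end{proof}

\section{Weil Polynomials of Threefolds without Lines}\label{sec_weil}
Throughout this section, $X$ is a smooth cubic threefold over $\F_9$ with no $\F_9$-line. By \eqref{eqn_count}, the roots $a_j\in[-6,6]$ of $h_A$ and their sum $t\in\Z$ satisfy
\begin{equation}\label{eqn_zero}
(t-10)^2+\sum_{j=1}^5(36-a_j^2)=26.
\end{equation}

\subsection{Location of the roots}
Order the roots so that $a_1\ge\dots\ge a_5$, and put
$$d_j=6-|a_j|\ge0,\qquad u=d_1+d_2+d_3,\qquad s=t-6.$$

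\begin{lemma}\label{lemma_roots}
We have $a_3>0>a_4$ and $s\in\{0,1,2\}$. Moreover, $u<4/9$ if $s=0$, and $u<1/3$ if $s\in\{1,2\}$.
\end{lemma}
\begin{proof}
Equation \eqref{eqn_zero} gives $5\le t\le15$ and $a_j^2\ge10$. Hence $d_j<3$, and
$$36-a_j^2=d_j(12-d_j)\ge9d_j.$$
Summing, we find $\sum d_j<3$. If exactly $n$ roots are positive, then
$$|t-(12n-30)|\le\sum_j d_j<3.$$
This forces $n=3$ and $t\le8$. If $t=5$, then $\sum d_j\ge1$, and the left side of \eqref{eqn_zero} is at least $25+9$. So $s\in\{0,1,2\}$.

We now have $d_4+d_5=u+s$, and in particular $u<3/2$. Equation \eqref{eqn_zero} becomes
\begin{equation}\label{eqn_cost}
\sum_{j=1}^5(36-a_j^2)=12(2u+s)-\sum_{j=1}^5d_j^2=10+8s-s^2.
\end{equation}
Since $\sum d_j^2\le u^2+(u+s)^2$, it follows that
$$u(12-s-u)\le5-2s.$$
The left side is increasing in $u$ on $[0,3/2]$. The inequality fails at $u=4/9$ when $s=0$, and at $u=1/3$ when $s=1,2$.
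\end{proof}

\subsection{The forced factor}

\begin{proposition}\label{prop_weil}
We have $h_A=(x-6)^eg(x)$, where $e\in\{1,2,3\}$, $g\in\Z[x]$ and $g(6)>0$. More precisely:
\begin{enumerate}
\item If $e=1$, then $g(6)\le7$.
\item If $e=2$, then
$$g=(x+6)(x^2-sx-31+4s)-m$$
for an integer $m\ge0$, and $g(6)=12(5-2s)-m$. This value equals $60$ if $s=0$, lies in $[31,36]$ if $s=1$, and lies in $[1,12]$ if $s=2$.
\item If $e=3$, then $g=(x+5)^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lemma_roots} and the inequality of arithmetic and geometric means,
$$0\le h_A(6)=d_1d_2d_3(12-d_4)(12-d_5)\le144\,(u/3)^3<1.$$
Since $h_A(6)$ is an integer, it vanishes. Let $e$ be the multiplicity of the root $6$. Then $1\le e\le3$, and $g(6)>0$ because all roots of $g$ are smaller than $6$.

(1) Here $g(6)=d_2d_3(12-d_4)(12-d_5)\le144\,(u/2)^2<64/9<8$.

(2) The roots of $g$ have sum $s-6$. By \eqref{eqn_cost}, the sum of their squares is $98-8s+s^2$. The roots of $(x+6)(x^2-sx-31+4s)$ have the same two power sums, so the two monic cubics differ by a constant. This gives the stated form of $g$, with
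$$m=-g(-6)=(12-d_3)\,d_4d_5.$$
Thus $0\le m\le3(u+s)^2$. By Lemma \ref{lemma_roots}, we get $m=0$ if $s=0$, and $m\le5$ if $s=1$. For $s=2$ we use only $m\ge0$ and $g(6)>0$.

(3) Here $u=0$ and $d_4+d_5=s$. Equation \eqref{eqn_cost} gives $d_4^2+d_5^2=s^2+4s-10$. So $s=2$ and $d_4=d_5=1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $X$ has no $\F_9$-line, and write $h_A=(x-6)^eg$ as in Proposition \ref{prop_weil}. Let $S\subseteq A$ be the abelian subvariety with $h_S=(x-6)^e$, and let $B$ be its complement. Then $\pi=3$ on $S$, and $h_B=g$. Propositions \ref{prop_two} and \ref{prop_glue} give
$$\chi(S)\ge3\qquad\text{and}\qquad\chi(S)^2\mid g(6).$$
Among the values of $g(6)$ allowed by Proposition \ref{prop_weil}, only $9$, $32$, $36$ and $121$ are divisible by the square of an integer at least $3$. This leaves four cases.

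\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|c|c}
Case & $e$ & $g$ & $g(6)$ & $\chi(S)$\\ \hline
1 & $2$ & $(x+6)(x^2-x-27)-4$ & $32$ & $4$\\
2 & $2$ & $(x+6)(x^2-2x-23)-3$ & $9$ & $3$\\
3 & $3$ & $(x+5)^2$ & $121$ & $11$\\
4 & $2$ & $(x+6)(x^2-x-27)$ & $36$ & $3$ or $6$
\end{tabular}
\end{center}

\medskip
\noindent\textit{Case 1.} By Lemma \ref{lemma_quaternion}, $S$ contains an elliptic curve of degree at most $2$. Proposition \ref{prop_two} then gives an $\F_9$-line on $X$.

\medskip
\noindent\textit{Case 2.} The first alternative of Lemma \ref{lemma_quaternion} would again give a line. So the second holds, and by \eqref{eqn_intersection} the threefold $B$ contains $\alpha_3\times\alpha_3$. The local-local part of its $3$-divisible group therefore has dimension at least $2$, and the $3$-rank of $B$ is at most $1$. However, $g\equiv x(x-1)^2\pmod 3$, so the $3$-rank of $B$ is $2$.

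\medskip
\noindent\textit{Case 3.} On $S$ we have $\pi=\bar\pi=3$. Hence $\ker\lambda_B=S\cap B$ is contained in the kernel of $\pi-\bar\pi$ on $B$. Both group schemes have order $121$, so they are equal. This contradicts Lemma \ref{lemma_eleven}.

\medskip
\noindent\textit{Case 4.} We use a different pair of complementary subvarieties $S',B'\subseteq A$, with
$$h_{S'}=(x-6)^2(x+6),\qquad h_{B'}=x^2-x-27.$$
On $S'$ we have $\pi^2=9$, that is, $\pi=\bar\pi$. So $S'\cap B'$ is killed by $\pi-\bar\pi$. On $B'$ this endomorphism has degree
$$h_{B'}(6)\,h_{B'}(-6)=3\cdot15=45.$$
Thus $\chi(B')^2$ divides $45$, and $\chi(B')\le3$.

We claim that $B'$ is geometrically simple. Its $3$-rank is $1$, because $h_{B'}\equiv x(x-1)\pmod3$. If it were not geometrically simple, it would be isogenous over $\overline{\F}_9$ to the product of an ordinary and a supersingular elliptic curve. It would then have exactly one supersingular elliptic subgroup. By uniqueness, this subgroup would be defined over $\F_9$, and $h_{B'}$ would have a rational root. But the discriminant of $h_{B'}$ is $109$, which is not a square. This proves the claim, and Proposition \ref{prop_three} gives an $\F_9$-line on $X$.

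\medskip
Each case leads to a contradiction, so $X$ contains an $\F_9$-line.
\end{proof}

\begin{remark}
Smoothness cannot be dropped, over any finite field. Let $\nu(x_1,x_2,x_3)$ be the norm form of $\F_{q^3}$ over $\F_q$, and consider the cubic threefold
$$x_0x_4^2+\nu(x_1,x_2,x_3)=0.$$
Its only rational point on the hyperplane $x_0=0$ is $P=[0:0:0:0:1]$, so an $\F_q$-line on it would pass through $P$. The threefold is smooth at $P$, with tangent hyperplane $x_0=0$. The line would therefore lie in this hyperplane and have only one rational point, which is impossible.
\end{remark}

\end{document}
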